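\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Congruences for central binomial sums from power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the polynomial congruences of Mattarei and Tauraso, modulo a prime $p$ and modulo $p^3$, for the truncated power series of $(\arcsin z)^2$ and $(\arcsin z)^4$ and of their derivatives.
It uses only the explicit coefficients of the Chebyshev polynomials and the values of the sums $1^m+\cdots+(p-1)^m$ modulo $p^2$ for odd $m$.
The same argument applies to the higher even powers of the arcsine.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Central binomial coefficients occur in the denominators of the Maclaurin series of all positive even powers of the arcsine, see~\cite{BC}.
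With $H_k(2)=\sum_{j=1}^k1/j^2$, the first two of those series are
\[
2\arcsin^2(z/2)=\sum_{k=1}^{\infty}\frac{z^{2k}}{k^2\binom{2k}{k}},
\qquad
\frac{2}{3}\arcsin^4(z/2)=\sum_{k=1}^{\infty}\frac{H_{k-1}(2)\,z^{2k}}{k^2\binom{2k}{k}}.
\]
They are the coefficients of $y^0$ and of $-y^2$ in the classical expansion
\begin{equation}\label{eq:sin}
\frac{2\sin^2\bigl(y\arcsin(z/2)\bigr)}{y^2}
=\sum_{k=1}^{\infty}\frac{z^{2k}}{k^2\binom{2k}{k}}\prod_{j=1}^{k-1}\Bigl(1-\frac{y^2}{j^2}\Bigr).
\end{equation}

Mattarei and Tauraso~\cite{MT13} found finite analogues of both series.
Their main result, \cite[Theorem~6.1]{MT13}, determines
\begin{equation}\label{eq:sums}
p\sum_{k=1}^{p-1}\frac{t^k}{k^d\binom{2k}{k}}\pmod{p^3}
\qquad\text{and}\qquad
p\sum_{k=1}^{p-1}\frac{t^kH_{k-1}(2)}{k^d\binom{2k}{k}}\pmod{p},
\end{equation}
for $d=1,2$ and any prime $p>3$, in terms of Lucas sequences.
The answers can be written with the finite polylogarithms $\pounds_d(x)=\sum_{k=1}^{p-1}x^k/k^d$, and special values of $t$ then settle several conjectures of Z.-W.~Sun.
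In this note we give a simpler proof of that theorem, which is our Theorem~\ref{thm:main}.

The first sum in Equation~\eqref{eq:sums} had been evaluated modulo $p^2$ by Tauraso~\cite[Theorem~3.1]{Ta}, by expanding the Chebyshev polynomials of index $p$.
To reach $p^3$, the proof in~\cite{MT13} first establishes a different identity for the partial sums, by means of a recurrence and a differential equation satisfied by two generating functions.
It then integrates that identity, and reduces the results using congruences for the binomial coefficients $\binom{2p}{k}$.
The second sum is obtained last, by comparison with Tauraso's expansion.
Among later papers, \cite{HHT} uses similar expansions of Jacobi polynomials for sums related to odd powers of the arcsine, and quotes from~\cite{MT13} the congruences modulo $p$ that it needs.
In~\cite{MT18}, related sums involving $\binom{2k}{k}H_k(2)$ are evaluated modulo $p$ from closed forms of their generating series and functional equations for the finite polylogarithms.

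Our observation is that the Chebyshev expansion alone is enough, if it is used at all the indices $1,\ldots,p$.
Truncating Equation~\eqref{eq:sin} and multiplying by $p$ gives an even polynomial $F(y)$, whose two lowest coefficients are, up to sign, the sums in Equation~\eqref{eq:sums} with $d=2$.
Its values at $y=1,\ldots,p$ are explicit.
The sum of $F(n)/n$ over $0<n<p$, taken modulo $p^2$, isolates the coefficient of $y^2$.
The value $F(p)$ then gives the constant term modulo $p^3$.
This last step is the one in~\cite{Ta,MT13}.
Extracting a coefficient by means of power sums is also a familiar device, used modulo $p$ in~\cite[Lemma~3.2]{MT13} for another purpose.
What we add is its application to $F$ modulo $p^2$, which replaces the identities of~\cite[Section~5]{MT13} and their reduction.

We prove the two classical facts that we need in Section~\ref{sec:identities}, and the theorem in Section~\ref{sec:congruences}.
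The rest of the note is not needed for that proof.
In Section~\ref{sec:further} we use the same polynomial $F$ to treat the higher even powers of the arcsine, and the cases $d=0$ and $d=3$ which are also considered in~\cite{MT13}.
Section~\ref{sec:numerical} contains a numerical example.
We do not revisit the results of~\cite{MT13} on special values of $\pounds_d$, or on sums with $\binom{2k}{k}$ in the numerators.

\section{A polynomial identity and power sums}\label{sec:identities}

Let $u_n(x)$ and $v_n(x)$ be the solutions of the recurrence $w_n=xw_{n-1}-w_{n-2}$ with $u_0=0$, $u_1=1$ and $v_0=2$, $v_1=x$.
These Lucas sequences are rescaled Chebyshev polynomials.
If $x=\alpha+\alpha^{-1}$, then $u_n(x)=(\alpha^n-\alpha^{-n})/(\alpha-\alpha^{-1})$ and $v_n(x)=\alpha^n+\alpha^{-n}$, and so
\[
\sum_{n\ge1}u_n(x)z^n=\frac{z}{1-xz+z^2},
\qquad
\sum_{n\ge1}\frac{v_n(x)}{n}\,z^n=-\log(1-xz+z^2).
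\]
The first series is the derivative of the second with respect to $x$, whence $v_n'(x)=n\,u_n(x)$.

For $k\ge1$ set
\[
P_k(y)=\prod_{j=1}^{k-1}\Bigl(1-\frac{y^2}{j^2}\Bigr)=1-H_{k-1}(2)\,y^2+\cdots.
\]
Our first lemma is the terminating case of Equation~\eqref{eq:sin}, and the only case that we use.

\begin{lem}\label{lem:cheb}
For $n\ge1$ we have the polynomial identity
\[
\frac{2-v_n(2-t)}{2n^2}=\sum_{k\ge1}\frac{P_k(n)}{k^2\binom{2k}{k}}\,t^k,
\]
where the terms with $k>n$ vanish.
\end{lem}

\begin{proof}
For $x=2-t$ we have $1-xz+z^2=(1-z)^2+tz$, and hence
\[
\sum_{n\ge1}\frac{v_n(2-t)}{n}\,z^n
=-2\log(1-z)+\sum_{k\ge1}\frac{(-t)^k}{k}\,\frac{z^k}{(1-z)^{2k}}.
\]
Now compare coefficients of $z^n$, noting that the one in $z^k/(1-z)^{2k}$ is
\begin{equation}\label{eq:binom}
\binom{n+k-1}{2k-1}
=\frac{n\prod_{j=1}^{k-1}(n^2-j^2)}{(2k-1)!}
=(-1)^{k-1}\frac{2nP_k(n)}{k\binom{2k}{k}}.
\qedhere
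\end{equation}
\end{proof}

From now on $p$ is an odd prime and $\Z_{(p)}$ is the ring of $p$-integral rational numbers.
Congruences between polynomials are meant coefficientwise.
For any integer $m$ put $S_m=\sum_{n=1}^{p-1}n^m$.
Recall that, modulo $p$, we have $S_m\equiv-1$ if $p-1$ divides $m$, and $S_m\equiv0$ otherwise.
In particular, $p$ divides $S_m$ for every odd $m$.
The pairing of $n$ with $p-n$, as in the usual proof of Wolstenholme's theorem, gives more.

\begin{lem}\label{lem:power}
If $m$ is odd and $2-p<m<2p-1$, then
\[
S_m\equiv
\begin{cases}
-p/2\pmod{p^2}&\text{if $m=1$,}\\
0\pmod{p^2}&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Summing $n^m+(p-n)^m\equiv mp\,n^{m-1}\pmod{p^2}$ over $0<n<p$ we find $2S_m\equiv mp\,S_{m-1}\pmod{p^2}$.
In the given range $p-1$ divides $m-1$ only for $m=1$ and $m=p$.
In the latter case $mp\equiv0\pmod{p^2}$.
\end{proof}

\section{Polynomial congruences}\label{sec:congruences}

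We can now prove \cite[Theorem~6.1]{MT13}.

\begin{thm}[Mattarei and Tauraso]\label{thm:main}
If $p>3$ is a prime, then in $\Z_{(p)}[t]$ we have
\begin{align}
\label{eq:A1}
p\sum_{k=1}^{p-1}\frac{t^k}{k\binom{2k}{k}}
&\equiv\frac{tu_p(2-t)-t^p}{2}+p^2t\sum_{k=1}^{p-1}\frac{u_k(2-t)}{k^2}\pmod{p^3},\\
\label{eq:A2}
p\sum_{k=1}^{p-1}\frac{t^k}{k^2\binom{2k}{k}}
&\equiv\frac{2-v_p(2-t)-t^p}{2p}-p^2\sum_{k=1}^{p-1}\frac{v_k(2-t)}{k^3}\pmod{p^3},\\
\label{eq:B1}
p\sum_{k=1}^{p-1}\frac{t^kH_{k-1}(2)}{k\binom{2k}{k}}
&\equiv t\sum_{k=1}^{p-1}\frac{u_k(2-t)}{k^2}\pmod{p},\\
\label{eq:B2}
p\sum_{k=1}^{p-1}\frac{t^kH_{k-1}(2)}{k^2\binom{2k}{k}}
&\equiv-\sum_{k=1}^{p-1}\frac{v_k(2-t)}{k^3}\pmod{p}.
\end{align}
\end{thm}

\begin{proof}
Consider the even polynomial
\[
F(y)=p\sum_{k=1}^{p-1}\frac{t^k}{k^2\binom{2k}{k}}\,P_k(y)=\sum_{r=0}^{p-2}(-1)^rA_r\,y^{2r}.
\]
Each $A_r$ lies in $\Z_{(p)}[t]$, because $p^2$ does not divide $(2k)!$ for $k<p$.
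The left-hand sides of Equations~\eqref{eq:A2} and~\eqref{eq:B2} are $A_0$ and $A_1$.
By Lemma~\ref{lem:cheb},
\begin{equation}\label{eq:values}
F(n)=p\,\frac{2-v_n(2-t)}{2n^2}\quad\text{for $0<n<p$},
\qquad
F(p)=\frac{2-v_p(2-t)-t^p}{2p},
\end{equation}
where for $n=p$ we have removed the term $k=p$, using that $v_p(2-t)$ has leading term $-t^p$.

As $p>3$, Lemma~\ref{lem:power} covers the exponents $-1,1,\ldots,2p-5$, and so
\[
\frac{p}{2}\sum_{n=1}^{p-1}\frac{2-v_n(2-t)}{n^3}
=\sum_{n=1}^{p-1}\frac{F(n)}{n}
=\sum_{r=0}^{p-2}(-1)^rA_rS_{2r-1}
\equiv\frac{p}{2}\,A_1\pmod{p^2}.
\]
Dividing by $p/2$ and using $S_{-3}\equiv0\pmod{p}$ we obtain Equation~\eqref{eq:B2}.
Because $A_0\equiv F(p)+p^2A_1\pmod{p^4}$, Equation~\eqref{eq:A2} follows.

Finally, the operator $t\,d/dt$ preserves congruences, and sends $t^k$ to $kt^k$ and $v_n(2-t)$ to $-nt\,u_n(2-t)$.
Hence it turns Equations~\eqref{eq:A2} and~\eqref{eq:B2} into Equations~\eqref{eq:A1} and~\eqref{eq:B1}.
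\end{proof}

Note that $F(1),\ldots,F(p-1)$ all vanish modulo $p$, which is why the power sums are needed modulo $p^2$.

\section{Higher powers of the arcsine and other values of $d$}\label{sec:further}

In this section we keep the notation of the preceding proof.
Changing the power of $n$ by which we divide $F(n)$ isolates other coefficients of $F$.
The coefficient of $y^{2s}$ in $P_k(y)$ is $(-1)^sH_{k-1}(\{2\}^s)$, where
\[
H_{k-1}(\{2\}^s)=\sum_{0<j_1<\cdots<j_s<k}\frac{1}{(j_1\cdots j_s)^2}.
\]
Thus the next result is a finite analogue of the series for $\arcsin^{2s+2}(z/2)$ in~\cite{BC}.
We do not know of an earlier statement of it for $s>1$.

\begin{thm}\label{thm:higher}
If $s\ge1$ and $p>2s+1$, then
\[
p\sum_{k=1}^{p-1}\frac{t^kH_{k-1}(\{2\}^s)}{k^2\binom{2k}{k}}
\equiv(-1)^s\sum_{k=1}^{p-1}\frac{v_k(2-t)}{k^{2s+1}}\pmod{p}.
\]
\end{thm}

\begin{proof}
The left-hand side is $A_s$.
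Since $1-2s>2-p$, Equation~\eqref{eq:values} and Lemma~\ref{lem:power} give
\[
\frac{p}{2}\sum_{n=1}^{p-1}\frac{2-v_n(2-t)}{n^{2s+1}}
=\sum_{r=0}^{p-2}(-1)^rA_rS_{2r-2s+1}
\equiv(-1)^{s-1}\frac{p}{2}\,A_s\pmod{p^2}.
\]
We conclude as before, because $p$ divides $S_{-2s-1}$.
\end{proof}

The case $d=0$ of Equation~\eqref{eq:sums} takes one more differentiation.
The formula for $u_n$ in terms of $\alpha$ gives $(x^2-4)u_n'(x)=nv_n(x)-xu_n(x)$, whence
\[
(4-t)\frac{d}{dt}\bigl(tu_n(2-t)\bigr)=nv_n(2-t)+2u_n(2-t).
\]
Call this polynomial $W_n$.
Applying $(4-t)\,t\,d/dt$ to Equations~\eqref{eq:A1} and~\eqref{eq:B1} we find, for $p>3$,
\begin{align*}
(4-t)\,p\sum_{k=1}^{p-1}\frac{t^k}{\binom{2k}{k}}
&\equiv\frac{tW_p-p(4-t)t^p}{2}+p^2t\sum_{k=1}^{p-1}\frac{W_k}{k^2}\pmod{p^3},\\
(4-t)\,p\sum_{k=1}^{p-1}\frac{t^kH_{k-1}(2)}{\binom{2k}{k}}
&\equiv t\sum_{k=1}^{p-1}\frac{W_k}{k^2}\pmod{p}.
\end{align*}
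These determine the two sums, as $4-t$ is not a zero divisor modulo any power of $p$.

The congruence for $d=3$, which is \cite[Theorem~6.2]{MT13}, comes from summing $nF(n)$.

\begin{thm}[Mattarei and Tauraso]\label{thm:three}
If $p>3$ is a prime, then
\[
p\sum_{k=1}^{p-1}\frac{t^k}{k^3\binom{2k}{k}}
\equiv\frac{1-\bigl(v_p(2-t)+t^p\bigr)\binom{2p}{p}^{-1}}{p^2}
-\frac{1}{p}\sum_{k=1}^{p-1}\frac{v_k(2-t)}{k}\pmod{p^2}.
\]
\end{thm}

\begin{proof}
Put $G=p\sum_{k=1}^{p-1}k^{-3}\binom{2k}{k}^{-1}P_k(p)\,t^k$.
This is congruent to the left-hand side modulo $p^2$.
By Equation~\eqref{eq:binom}, the identity
\[
\sum_{n=1}^{p-1}\binom{n+k-1}{2k-1}=\binom{p+k-1}{2k}=\frac{p-k}{2k}\binom{p+k-1}{2k-1}
\]
says that $\sum_{n=1}^{p-1}nP_k(n)=p(p-k)P_k(p)/(2k)$.
Therefore $\sum_{n=1}^{p-1}nF(n)=\bigl(p^2G-pF(p)\bigr)/2$.
With $w=v_p(2-t)+t^p$, Equation~\eqref{eq:values} turns this into
\[
G=\frac{1-w/2+2pS_{-1}}{p^2}-\frac{1}{p}\sum_{n=1}^{p-1}\frac{v_n(2-t)}{n}.
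\]
It remains to show that $w\binom{2p}{p}^{-1}\equiv w/2-2pS_{-1}\pmod{p^4}$.
Pairing $j$ with $p-j$ we have
\[
\frac12\binom{2p}{p}=\prod_{j=1}^{p-1}\Bigl(1+\frac{p}{j}\Bigr)
=\prod_{j=1}^{(p-1)/2}\Bigl(1+\frac{2p^2}{j(p-j)}\Bigr)
\equiv1+2pS_{-1}\pmod{p^4}.
\]
The claim follows, because $p^2$ divides $S_{-1}$ by Lemma~\ref{lem:power}, and $w/2=1-pF(p)\equiv1\pmod{p}$.
\end{proof}

\section{Numerical congruences}\label{sec:numerical}

For $t=2-\alpha-\alpha^{-1}$ we have $\sum_{k=1}^{p-1}v_k(2-t)/k^d=\pounds_d(\alpha)+\pounds_d(\alpha^{-1})$, so known values of the finite polylogarithms yield numerical congruences.
We give only the example $t=4$, where $\alpha=-1$, and refer to~\cite[Section~8]{MT13} for many others.

Let $B_n$ denote the Bernoulli numbers.
For odd $d>1$ and $p>d+1$ there is the classical congruence $\pounds_d(-1)\equiv-2(1-2^{1-d})B_{p-d}/d\pmod{p}$, recalled in~\cite[Section~4]{MT13}.
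With $q_p(2)=(2^{p-1}-1)/p$ and $p>3$, Equation~\eqref{eq:A2} becomes
\[
p\sum_{k=1}^{p-1}\frac{4^k}{k^2\binom{2k}{k}}
\equiv-4q_p(2)-2p\,q_p(2)^2+p^2B_{p-3}\pmod{p^3},
\]
which is one of the conjectures of Z.-W.~Sun proved in~\cite{MT13}.
In the same way, for $s\ge1$ and $p>2s+1$, Theorem~\ref{thm:higher} gives
\[
p\sum_{k=1}^{p-1}\frac{4^kH_{k-1}(\{2\}^s)}{k^2\binom{2k}{k}}
\equiv(-1)^{s-1}\,\frac{4(1-4^{-s})}{2s+1}\,B_{p-2s-1}\pmod{p}.
\]

\end{document}
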